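# A short proof of the Dirichlet heat kernel estimates for Lévy processes with a Gaussian component in Lipschitz open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of J.-M. Wang's two-sided Dirichlet heat kernel estimates for isotropic Lévy processes with a Gaussian component in Lipschitz open sets. It uses the free heat kernel estimate and textbook probability. It needs no Harnack inequality, Carleson estimate, boundary Harnack principle or Green function. In a supplement we characterize the sets in which the estimate takes Varopoulos's product form.

## 1. Introduction

Let $d\ge1$. Let $\phi$ be continuous and strictly increasing on $[0,\infty)$, with $\phi(0)=0$ and $\phi(1)=1$. Assume that for some $c\ge1$ and $0<\alpha_1\le\alpha_2<2$,
$$c^{-1}(R/r)^{\alpha_1}\le \phi(R)/\phi(r)\le c\,(R/r)^{\alpha_2},\qquad 0<r<R.$$
Put $j(z)=j(|z|)=|z|^{-d}\phi(|z|)^{-1}$. Let $X=W+Y$, where $W$ is Brownian motion with generator $\Delta$ and $Y$ is an independent symmetric pure jump Lévy process with Lévy density $j$. Write $p$ for the transition density of $X$. For open $U$, let $\tau_U=\inf\{s\ge0:X_s\notin U\}$, and let $p_U$ be the transition density of $X$ killed at $\tau_U$.

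Throughout, $D$ is a Lipschitz open set with characteristics $(R_0,\Lambda_0)$. That is, each $z\in\partial D$ is the origin of orthonormal coordinates $w=(\tilde w,w_d)$ in which
$$D\cap B(z,R_0)=\{w\in B(z,R_0):w_d>\Gamma(\tilde w)\},$$
where $\Gamma$ is $\Lambda_0$-Lipschitz and $\Gamma(0)=0$. Set $\tau=\tau_D$ and
$$S_t(x)=\mathbb P_x(\tau>t),\qquad J_t(x,y)=j(x-y)\int_0^tS_s(x)S_{t-s}(y)\,ds .$$

**Theorem 1** (Wang [W, Theorem 1.2]). *Let $T>0$ and $x,y\in D$.*

*(i) If $0<t\le T$ and $|x-y|\le\sqrt t$, then*
$$C_1^{-1}t^{-d/2}S_t(x)S_t(y)\le p_D(t,x,y)\le C_1t^{-d/2}S_t(x)S_t(y),$$
*where $C_1=C_1(d,\phi,R_0,\Lambda_0,T)$.*

*(ii) Suppose that any two points $u,v$ in the same component of $D$ are joined in $D$ by a curve of length at most $\chi_1|u-v|$. If $0<t\le T$ and $|x-y|>\sqrt t$, then*
$$\begin{aligned}
p_D(t,x,y)&\ge C_2^{-1}\big[S_t(x)S_t(y)\,p(t,C_3x,C_3y)+J_t(x,y)\big],\\
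p_D(t,x,y)&\le C_2\big[S_t(x)S_t(y)\,p(t,C_4x,C_4y)+J_t(x,y)\big].
\end{aligned}$$
*Here $C_2=C_2(d,\phi,R_0,\Lambda_0,\chi_1,T)$, while $C_3,C_4$ depend only on $d,\phi,\chi_1$.*

*(iii) Let $D$ be bounded, and let $-\lambda_1$ be the largest eigenvalue of the generator of the killed process. For $t\ge1$,*
$$C_5^{-1}e^{-\lambda_1t}S_1(x)S_1(y)\le p_D(t,x,y)\le C_5e^{-\lambda_1t}S_1(x)S_1(y),$$
*where $C_5=C_5(d,\phi,R_0,\Lambda_0,\operatorname{diam}D)$.*

### Previous results

Estimates in terms of survival probabilities are due to Varopoulos [V] for diffusions in Lipschitz domains. For pure jump processes they are due to Bogdan, Grzywny and Ryznar [BGR] and to Chen, Kim and Song [CKS2]. Processes with both parts were treated in $C^{1,1}$ sets in [CKS1, CKS3]. For these processes a boundary Harnack principle holds at each fixed scale [BKK, CW2], but its scale invariant form can fail in Lipschitz sets [CW1].

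To my knowledge, the only earlier proof of Theorem 1 is Wang's. It starts from the free kernel estimate and the parabolic Harnack inequality. It then establishes an elliptic Carleson estimate, Green function bounds for exit distributions from auxiliary Lipschitz subdomains, and a parabolic Carleson estimate. It also uses an exit time comparison from [CW1].

### What is new

We keep the free kernel estimate and replace the other tools by two short arguments. Each bounds a finite supremum in terms of itself.

1. A thin boundary strip has small volume, and a path outside the strip has a polynomially large chance to survive. These two facts give the doubling property of $S_t(x)$ in $t$ (Proposition 5).
2. Doubling, Dynkin's formula and Hölder's inequality show that a surviving path rarely moves much farther than $\sqrt t$ (Proposition 6).

Sections 2–5 contain the whole proof of Theorem 1, and no result of [W] is used. The proof also shows that the path hypothesis in (ii) can be dropped if $C_3$ may depend on $\Lambda_0$. Section 6 is a supplement on Wang's second theorem, [W, Theorem 1.3].

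Several devices are borrowed. Playing polynomial growth against boundary decay is the idea behind the classical Carleson estimate [CFMS]; we apply it to a function of time alone. Dynkin's formula with a cutoff is used for exit probabilities in [BKK, W]. Raising the cutoff to a high power comes from the test function method [MP]. Lemma 3 uses the classical Gaussian shift inequality for symmetric sets; see [LS]. The decompositions in Sections 4 and 5 follow [BGR, CKS3, W].

## 2. Preliminaries

We may assume $R_0\le1\le T$. The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $d,\phi,R_0,\Lambda_0,T$. Unless stated otherwise, $0<s,t\le T$. Put
$$\sigma_R=\inf\{s:|X_s-X_0|\ge R\},\qquad I_t(x)=\int_0^tS_s(x)\,ds=\mathbb E_x[\tau\wedge t].$$
Since $S_s$ decreases in $s$,
$$tS_t(x)\le I_t(x),\qquad j(x-y)\,I_t(x)S_t(y)\le J_t(x,y)=J_t(y,x).\tag{1}$$
The function $j$ is radially decreasing. The scaling condition gives, for all $R>0$,
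$$j(R)\asymp j(2R),\qquad \int\Big(1\wedge\frac{|z|^2}{R^2}\Big)j(z)\,dz\lesssim\frac1{\phi(R)},\qquad t\lesssim\phi(\sqrt t).\tag{2}$$

We use the estimate of Chen and Kumagai [CK, Theorem 1.4] for the free kernel, which is jointly continuous. For $t\le T$ it reads as follows. There are $a_1,a_2>0$, depending only on $d,\phi$, such that
$$g_{a_1}(t,|x-y|)\lesssim p(t,x,y)\lesssim g_{a_2}(t,|x-y|),\tag{3}$$
where
$$g_a(t,\ell)=t^{-d/2}e^{-a\ell^2/t}+\min\{t^{-d/2},\,tj(\ell)\}.$$

We also use standard properties of killed kernels. They are symmetric, continuous in each space variable inside the set, and increasing in the set, and they satisfy the Chapman–Kolmogorov equation. For open $U\subset D$, $x\in U$ and $y\in D\setminus\overline U$, the strong Markov property gives
$$p_D(t,x,y)=\mathbb E_x[p_D(t-\tau_U,X_{\tau_U},y);\ \tau_U<t].\tag{4}$$
If $\operatorname{dist}(U,V)>0$, the Lévy system formula shows that the event $\{X_{\tau_U}\in V\}$ contributes exactly
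$$\int_0^t\!\int_U\!\int_V p_U(s,x,u)\,j(u-v)\,p_D(t-s,v,y)\,dv\,du\,ds\tag{5}$$
to (4).

Let $r_0=R_0/8$, $\kappa=1/(1+\Lambda_0)$ and $\delta(w)=\operatorname{dist}(w,D^c)\wedge r_0$.

**Lemma 2** (geometry).

*(a) For each $x\in\overline D$ there is a unit vector $e=e_x$ such that*
$$\delta(w+he)\ge\kappa\max\{\delta(w),h\}\quad\text{for } w\in\overline D,\ |w-x|\le2r_0,\ 0\le h\le r_0 .$$

*(b) For $w\in\mathbb R^d$, $\varepsilon>0$ and $R\le r_0$,*
$$|\{0<\delta<\varepsilon\}\cap B(w,R)|\lesssim\varepsilon R^{d-1},\qquad \mathbb P_w(0<\delta(X_s)<\varepsilon)\lesssim\varepsilon/\sqrt s .$$

*Proof.* In the chart at $z\in\partial D$, the height $H(w)=w_d-\Gamma(\tilde w)$ is $\kappa^{-1}$-Lipschitz. Hence $\min\{\kappa H,r_0\}\le\delta\le H$ on $\overline D\cap B(z,7r_0)$.

If $\operatorname{dist}(x,\partial D)<4r_0$, then (a) holds with $e$ the vertical vector of the chart at a nearest boundary point. Otherwise $\delta(w+he)=r_0$ for any $e$.

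The volume bound is trivial for $\varepsilon>r_0$. For $\varepsilon\le r_0$ the set lies in $\{0<H<\varepsilon/\kappa\}$ within one chart, and Fubini's theorem applies. For the last bound, condition on $Y_s$ and tile $\mathbb R^d$ by cubes of diameter $\sqrt s\wedge r_0\asymp\sqrt s$. The suprema of the Gaussian density over these cubes sum to at most $Cs^{-d/2}$. Now apply the volume bound in each cube. ∎

**Lemma 3** (tubes). *Let $0<\rho\le1$. Suppose $u,v$ are joined by a curve of length at most $L$ whose open $\rho$-neighbourhood lies in an open set $U$. Then*
$$p_U(t,u,v)\ge c\rho^{-d}\exp\Big(-\frac{L^2}{4t}-\frac{Ct}{\rho^2}\Big).$$

*Proof.* Let $B=B(0,\rho)$ and $B'=B(0,\rho/2)$. The characteristic exponent of $X$ is at most $C(1+|\xi|^2)$. Testing with a rescaled bump function shows that the first Dirichlet eigenvalue of $B'$ is at most $C/\rho^2$. The trace of the killed semigroup dominates its top eigenvalue, and $B'\subset B(w,\rho)$ for $w\in B'$. Hence
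$$e^{-Ct/\rho^2}\le\int_{B'}p_{B'}(t,w,w)\,dw\le|B'|\,p_B(t,0,0).$$

Parametrize the curve as $\gamma:[0,t]\to U$ at constant speed. Let $E$ be the set of paths $\omega$ with $|\omega_s|<\rho$ for all $s\le t$ and $|\omega_t|<\varepsilon$. The Cameron–Martin formula for $W$ and the symmetry $(W,Y)\mapsto(-W,-Y)$ give
$$\begin{aligned}
\mathbb P_u(X-\gamma\in E)&=e^{-\frac14\int_0^t|\dot\gamma|^2}\,\mathbb E_0\Big[\cosh\Big(\tfrac12\int_0^t\dot\gamma\cdot dW\Big);\,X\in E\Big]\\
&\ge e^{-L^2/(4t)}\,\mathbb P_0(X\in E).
\end{aligned}$$
The event on the left implies $\tau_U>t$ and $|X_t-v|<\varepsilon$. Divide by $|B(0,\varepsilon)|$ and let $\varepsilon\to0$. This gives $p_U(t,u,v)\ge e^{-L^2/(4t)}p_B(t,0,0)$. ∎

Take $U=B(u,\rho)$, use tubes of radius $\rho/2$, and integrate over $v\in B(u,\rho/2)$. We obtain
$$\mathbb P_u(\sigma_\rho>t)\ge ce^{-Ct/\rho^2},\qquad 0<\rho\le1.\tag{6}$$
This follows directly for $t\ge\rho^2$, and by monotonicity for smaller $t$.

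## 3. Survival probabilities

We begin with two crude lower bounds. A path can survive by walking into the interior or by jumping there.

**Lemma 4.** *There is a constant $\beta>0$ such that, for all $x\in D$,*
$$S_t(x)\gtrsim\big(1\wedge\delta(x)/\sqrt t\,\big)^\beta,\tag{7}$$
$$S_t(x)\gtrsim I_t(x)/\phi(\sqrt t).\tag{8}$$

*Proof.* Let $r=\sqrt t\wedge r_0\asymp\sqrt t$ and $q(\rho)=\inf\{S_t(w):\delta(w)\ge\rho\}$. By (6), $q(\rho)\gtrsim1$ for $\rho\ge\kappa r/3$.

Let $\rho<\kappa r/3$ and $\delta(w)\ge\rho$, and put $w'=w+(3\rho/\kappa)e_w$. By Lemma 2(a), $\delta\ge\kappa\rho$ on the segment $[w,w']$, and $\delta\ge2\rho$ on $B(w',\rho)$. Lemma 3 gives $p_D(\rho^2,w,\cdot)\gtrsim\rho^{-d}$ on this ball. Hence, for a constant $\beta>0$,
$$S_t(w)\ge S_{t+\rho^2}(w)\ge2^{-\beta}q(2\rho).$$
Thus $q(\rho)\ge2^{-\beta}q(2\rho)$, and iteration gives (7).

For (8), let $F=\{\delta\ge\kappa r/2\}$ and $V=D\setminus F$. For every $w\in D$ the set $F$ contains $B(w+re_w,\kappa r/2)$. So the rate of jumps from $w$ into $F$ is at least $c/\phi(r)$. Also $S_t\gtrsim1$ on $F$. The Lévy system formula and the strong Markov property therefore give
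$$\mathbb E_x\tau_V/\phi(r)\lesssim\mathbb P_x(\tau_V<\tau)\lesssim S_t(x).$$
By (2), it follows that $I_t(x)\le\mathbb E_x\tau_V+t\,\mathbb P_x(\tau_V<\tau)\lesssim\phi(\sqrt t)S_t(x)$. ∎

The next two propositions are the core of the proof.

**Proposition 5** (doubling). *For any $\beta>0$ for which (7) holds,*
$$S_s(x)\lesssim(t/s)^{\beta/2}S_t(x),\qquad x\in D,\ s\le t.$$

*Proof.* Let $0<\eta<1$. The Markov property at time $s/2$ and Lemma 2(b) give
$$\mathbb P_x\big(\tau>s,\ \delta(X_s)<\eta\sqrt s\big)\le C\eta\,S_{s/2}(x).\tag{9}$$
The Markov property at time $s$ and (7) give
$$S_t(x)\ge S_{s+t}(x)\ge c\big(\eta\sqrt{s/t}\big)^\beta\,\mathbb P_x\big(\tau>s,\ \delta(X_s)\ge\eta\sqrt s\big).$$
Adding the two probabilities, we get
$$S_s(x)\le C\eta\,S_{s/2}(x)+C\eta^{-\beta}(t/s)^{\beta/2}S_t(x).$$
So the finite number $\Theta=\sup_{s\le t}s^{\beta/2}S_s(x)$ satisfies
$$\Theta\le C2^{\beta/2}\eta\,\Theta+C\eta^{-\beta}t^{\beta/2}S_t(x).$$
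Choose $\eta$ with $C2^{\beta/2}\eta\le\frac12$. ∎

**Proposition 6** (escape). *Fix an integer $m>\max\{2,\beta\}$. For $x\in D$ and $R>0$,*
$$\mathbb P_x(\sigma_R\le t\wedge\tau)\lesssim\Big[\Big(\frac{\sqrt t}{R}\Big)^m+\frac{\phi(\sqrt t)}{\phi(R)}\Big]S_t(x).$$

*Proof.* Fix a smooth $\psi:\mathbb R^d\to[0,1]$ with $\psi(0)=0$ and $\psi=1$ outside $B(0,1)$. Let $f(w)=\psi((w-x)/R)^m$. Then $|\Delta f|\lesssim R^{-2}f^{1-2/m}$ and $|\nabla^2f|\lesssim R^{-2}$. By (2), the generator $\mathcal L$ of $X$ satisfies
$$\mathcal Lf\lesssim R^{-2}f^{1-2/m}+1/\phi(R).$$

Let $\zeta=\sigma_R\wedge\tau$ and $\Theta=\sup_{s\le t}\mathbb E_xf(X_{s\wedge\zeta})\le1$. The probability to be estimated is at most $\Theta$. Hölder's inequality gives
$$\mathbb E_x[f(X_s)^{1-2/m};\,s<\zeta]\le\Theta^{1-2/m}S_s(x)^{2/m}.$$
Since $f(x)=0$, Dynkin's formula yields
$$\Theta\lesssim R^{-2}\,\Theta^{1-2/m}\int_0^tS_s(x)^{2/m}\,ds+\frac{I_t(x)}{\phi(R)}.$$
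By Proposition 5 and $m>\beta$, the integral is at most $CtS_t(x)^{2/m}$. Using (8) for the last term, we find
$$\Theta\lesssim\frac t{R^2}\,\Theta^{1-2/m}S_t(x)^{2/m}+\frac{\phi(\sqrt t)}{\phi(R)}S_t(x).$$
Young's inequality absorbs the power of $\Theta$ into the left side. ∎

**Corollary 7.** *There are constants $K\ge1\ge\eta>0$ such that, for $x\in D$,*
$$\mathbb P_x\big(\tau\wedge\sigma_{K\sqrt s}>s,\ \delta(X_s)\ge\eta\sqrt s\big)\ge\tfrac12S_s(x).\tag{10}$$
*Moreover, for each $b\in(0,1]$ there is $c_b>0$ such that*
$$\mathbb P_x(\tau\wedge\sigma_R>s)\ge c_bS_s(x)\qquad\text{whenever }R\ge b\sqrt s.\tag{11}$$

*Proof.* For large $K$, Proposition 6 gives $\mathbb P_x(\sigma_{K\sqrt s}\le s<\tau)\le\frac14S_s(x)$. For small $\eta$, Proposition 5 bounds the right side of (9) by $\frac14S_s(x)$. This proves (10).

For (11), apply (10) at time $s_0=(b/2K)^2s$. Then require the process to stay in $B(X_{s_0},\eta\sqrt{s_0})\subset D\cap B(x,R)$ for a further time $s$. By (6), this costs a factor depending only on $b$ and the usual parameters. ∎

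## 4. Upper bounds

Split $[0,t]$ into three equal parts and bound the middle kernel by $Ct^{-d/2}$. With Proposition 5 this gives, for all $x,y\in D$,
$$p_D(t,x,y)\lesssim t^{-d/2}S_{t/3}(x)S_{t/3}(y)\lesssim t^{-d/2}S_t(x)S_t(y).\tag{12}$$

Let $a=a_2/32$ and $\ell\ge\sqrt t$. We claim that
$$p_D(s,x,w)\lesssim S_t(x)\,t^{-d/2}e^{-a\ell^2/t}+I_t(x)j(\ell)\quad\text{if }s\le t,\ |w-x|\ge\ell/2.\tag{13}$$
Apply (4) with $U=D\cap B(x,\ell/8)$, and split according to the exit position.

- An exit into $D\cap B(x,\ell/4)$ before time $s$ forces $\sigma_{\ell/8}\le t\wedge\tau$. This has probability at most $CS_t(x)$ by Proposition 6. For $v\in B(x,\ell/4)$ and $s'\le t$, (3) gives
$$p(s',v,w)\lesssim (s')^{-d/2}e^{-2a\ell^2/s'}+tj(\ell)\lesssim\ell^{-d}e^{-a\ell^2/t}+tj(\ell).$$
- By (5), exits into $D\setminus B(x,\ell/4)$ contribute at most $j(\ell/8)I_t(x)$.

Since $\ell^{-d}\le t^{-d/2}$ and $tS_t\le I_t$, the claim follows.

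Now let $\ell=|x-y|>\sqrt t$, and write
$$p_D(t,x,y)=\int_Dp_D(t/2,x,w)\,p_D(t/2,y,w)\,dw.$$
Each $w$ is at distance at least $\ell/2$ from $x$ or from $y$. Bound the corresponding factor by (13) and integrate the other. Proposition 5 and (1) give
$$p_D(t,x,y)\lesssim S_t(x)S_t(y)\,t^{-d/2}e^{-a\ell^2/t}+J_t(x,y).\tag{14}$$

## 5. Lower bounds and proof of Theorem 1

**Lemma 8.** *If $x,y$ are joined in $D$ by a curve $\gamma$ of length $L\le r_0$, then*
$$p_D(t,x,y)\gtrsim S_t(x)S_t(y)\,t^{-d/2}e^{-L^2/t}.$$
*The same holds for $p_{D\cap O}$ if the open set $O$ contains the $2\sqrt t$-neighbourhood of $\gamma$.*

*Proof.* Let $r=\sqrt t\wedge r_0$, and define $s$ by $K\sqrt s=\kappa r/2$. Then $t\lesssim s\le t/4$. Put
$$A_x=\{u\in B(x,\kappa r/2):\delta(u)\ge\eta\sqrt s\}.$$
By (10), $\int_{A_x}p_D(s,x,u)\,du\ge\frac12S_t(x)$, and likewise for $y$.

Let $u\in A_x$, $v\in A_y$ and $e=e_x$. Join $u$ to $v$ by the route
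$$u\to u+re\to x+re\to y+re\to v+re\to v,$$
where the middle piece is $\gamma+re$ and the other pieces are segments. Its length is at most $L+3r$. By Lemma 2(a), $\delta\ge\kappa\eta\sqrt s$ on the first and last pieces, and $\delta\ge\kappa r$ on the middle piece. Hence $\delta\ge\kappa r/2$ on the remaining two.

Apply Lemma 3 with $\rho=\kappa\eta\sqrt s\asymp\sqrt t$. Since $t-2s\ge t/2$ and $(L+3r)^2/(2t)\le L^2/t+9$, we get
$$p_D(t-2s,u,v)\gtrsim t^{-d/2}e^{-L^2/t}.$$
The Chapman–Kolmogorov equation finishes the proof. All paths used stay within $2r$ of $\gamma$, which gives the last assertion. ∎

Let $\ell=|x-y|$ and $\ell_0=\kappa r_0/3$.

**The jump term.** Suppose $\ell\ge\sqrt t\wedge\ell_0$, so that $\ell\gtrsim\sqrt t$. Apply (5) with $U=D\cap B(x,\ell/3)$ and $V=D\cap B(y,\ell/3)$. By (11) and (1),
$$\begin{aligned}
p_D(t,x,y)&\ge j(2\ell)\int_0^t\mathbb P_x(\tau_U>s)\,\mathbb P_y(\tau_V>t-s)\,ds\\
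&\gtrsim J_t(x,y)\ \ge\ tj(\ell)S_t(x)S_t(y).
\end{aligned}\tag{15}$$

**The Gaussian term.** Let $\chi=\min\{\chi_1,3/\kappa\}\ge1$, where $\chi_1=\infty$ if no path hypothesis is made. We claim that, for all $x,y\in D$,
$$p_D(t,x,y)\gtrsim S_t(x)S_t(y)\,t^{-d/2}e^{-\chi^2\ell^2/t}.\tag{16}$$

If $\ell>\ell_0$, then $t^{-d/2}e^{-\ell^2/t}\lesssim t\ell^{-d-2}\lesssim tj(\ell)$, and (15) applies.

If $\ell\le\ell_0$, put $h=\ell/\kappa$ and $e=e_x$. By Lemma 2(a), both $x+he$ and $y+he$ have $\delta\ge\ell$, and the polygon
$$x\to x+he\to y+he\to y\tag{17}$$
lies in $D$. Its length is at most $3\ell/\kappa\le r_0$. So $x$ and $y$ lie in the same component and are joined by a curve of length at most $\chi\ell\le r_0$. Lemma 8 gives (16).

**Proof of Theorem 1.** Part (i) is (12) together with (16).

For (ii), take $C_3=\chi_1/\sqrt{a_2}$ and $C_4=\sqrt{a/a_1}$. By (3),
$$p(t,C_3x,C_3y)\lesssim t^{-d/2}e^{-\chi^2\ell^2/t}+tj(\ell),\qquad t^{-d/2}e^{-a\ell^2/t}\lesssim p(t,C_4x,C_4y).$$
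So (14), (15) and (16) give (ii). Without the path hypothesis, $C_3=3/(\kappa\sqrt{a_2})$ works.

For (iii), take $T=1$ and let constants depend also on $\operatorname{diam}D$. By (12) and (16),
$$p_D(1,x,y)\asymp S_1(x)S_1(y).$$
The killed semigroup $P^D_t$ is compact and has a positive kernel. So it has an eigenfunction $\varphi\ge0$ with $P_t^D\varphi=e^{-\lambda_1t}\varphi$. Normalize it by $e^{\lambda_1}\int_D S_1\varphi=1$. Then $\varphi=e^{\lambda_1}P_1^D\varphi\asymp S_1$.

Applying $P^D_{t-1}$ to $p_D(1,\cdot,y)\asymp\varphi\,S_1(y)$ now gives
$$p_D(t,x,y)\asymp e^{-\lambda_1(t-1)}S_1(x)S_1(y),\qquad t\ge1.$$
Finally, $D$ contains a ball of radius $\kappa r_0$, so $0\le\lambda_1\lesssim1$. ∎

## 6. Supplement: when the estimate has product form

Nothing in this section is needed for Theorem 1. Let $M=150/\kappa$. For $z\in\partial D$ and $0<r\le R_0/M$, write $U=D\cap B(z,Mr)$ and $G_U=\int_0^\infty p_U\,ds$. A function $h$ on $\mathbb R^d$ is *harmonic* in $U$ if $h(x)=\mathbb E_xh(X_{\tau_V})$ for all open $V\Subset U$ and $x\in V$.

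**Theorem 9.** *The following are equivalent. In (d) and (e), the constants are uniform in $z$ and $r$.*

*(a) There are $C_3,C_4>0$ such that, for every $T$, all $t\le T$ and all $x,y\in D$,*
$$S_t(x)S_t(y)\,p(t,C_3x,C_3y)\lesssim p_D(t,x,y)\lesssim S_t(x)S_t(y)\,p(t,C_4x,C_4y).$$

*(b) $I_t(x)\lesssim tS_t(x)$ for $x\in D$ and $t\le1$.*

*(c) Estimate (7) holds for $t\le1$ with some $\beta\in(0,2)$.*

*(d) $r^dG_U(x,y)\asymp\mathbb E_x\tau_U$ whenever $x\in D\cap B(z,r)$, $|y-z|=2r$ and $\delta(y)\ge\kappa r$.*

*(e) If $h_1,h_2\ge0$ are harmonic in $U$ and vanish continuously on $B(z,Mr)\setminus D$, then $h_1(x)h_2(y)\lesssim h_1(y)h_2(x)$ for $x,y\in D\cap B(z,r)$.*

The equivalence of (a), (d) and (e) corresponds to [W, Theorem 1.3]. It is stated there with $M=4$ in (d) and $M=2$ in (e). Remark 10 shows that $M$ must depend on $\Lambda_0$. Criterion (c) appears to be new.

*Proof.* Implied constants may now depend on those in the condition being assumed. By (6), it suffices to check (b) when $\delta(x)<\sqrt t$. If (b) holds for $t\le t_0$, it holds for $t\le T$, by Proposition 5 and the bound $I_t\le(t/t_0)I_{t_0}$ for $t\ge t_0$.

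**(a)⇔(b).** Assume (b). Splitting the integral in $J_t$ at $t/2$ and using Proposition 5 gives $J_t(x,y)\lesssim tj(x-y)S_t(x)S_t(y)$. Then (3) and Theorem 1 give (a), with the same $C_3,C_4$ as in Section 5.

Conversely, assume (a) and take $y=x+r_0e_x$. Then $S_t(y)\asymp1$, so (15) and (3) give
$$I_t(x)\lesssim J_t(x,y)\lesssim p_D(t,x,y)\lesssim tS_t(x).$$

**(b)⇔(c).** If (c) holds, integrating Proposition 5 in $s$ gives (b). Conversely, (b) says that $\partial_t\log I_t(x)\ge\varepsilon/t$ for some $\varepsilon\in(0,1)$. If $s=\delta(x)^2<t$, then $I_s(x)\gtrsim s$ by (6). Hence
$$tS_t(x)\gtrsim I_t(x)\gtrsim s(t/s)^\varepsilon,$$
which is (c) with $\beta=2-2\varepsilon$.

From now on $t=r^2$. Lemma 8, applied to the polygon (17), gives
$$p_U(s,x,y)\gtrsim r^{-d}S_t(x)S_t(y),\qquad x,y\in D\cap B(z,3r),\ t/2\le s\le t.\tag{18}$$

**(b)⇔(d).** It is enough to show that, for $x,y$ as in (d),
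$$\mathbb E_x\tau_U\asymp I_t(x),\qquad G_U(x,y)\asymp r^{2-d}S_t(x).\tag{19}$$
The lower bounds follow from (11) and (18).

Since $p(s,\cdot,\cdot)\le(4\pi s)^{-d/2}$ for all $s>0$, we have $\sup_w\mathbb P_w(\tau_U>Ct)\le\frac12$ for large $C$. Hence $\sup_w\mathbb E_w\tau_U\lesssim t$, and
$$\int_{t/2}^\infty\mathbb P_x(\tau_U>s)\,ds\lesssim tS_{t/2}(x)\lesssim tS_t(x).$$
This gives $\mathbb E_x\tau_U\lesssim I_t(x)$.

For $s>t$ we have $p_U(s,x,y)\lesssim r^{-d}\mathbb P_x(\tau_U>s-t/2)$. For $s\le t$, (13) with $\ell=2r$ and (8) give $p_U(s,x,y)\lesssim r^{-d}S_t(x)$. Integrating in $s$ proves (19).

**(b)⇒(e).** Let $h$ be as in (e), and put
$$\mu=r^{-d}\int_{D\cap B(z,3r)}S_t(w)h(w)\,dw,\qquad\nu=r^2\int h(w)\,j(r+|w-z|)\,dw.$$
We show, without assuming (b), that
$$\mu S_t(x)\lesssim h(x)\lesssim\mu I_t(x)/t,\qquad x\in D\cap B(z,r).\tag{20}$$
Under (b), this gives (e). The lower bound follows from $h\ge P_t^Uh$ and (18).

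Next we show $\nu\lesssim\mu$. Let $\rho=\kappa r/4$ and $y\in B(z+re_z,2\rho)$. Stopping at $\sigma_{\rho/2}$ and using the Lévy system formula and (6) gives
$$h(y)\gtrsim r^2\int_{|w-y|>\rho}h(w)\,j(r+|w-z|)\,dw.$$
Average over these $y$, at which $S_t\gtrsim1$. Each $w$ is counted for at least half of them, so $\nu\lesssim\mu$.

The function $h$ is bounded on $B(z,4r)$. Indeed, it vanishes continuously at $\partial D$, and nonnegative harmonic functions are locally bounded, as a consequence of [CK, Theorem 1.3].

Let $y\in D$, $B(y,2\rho)\subset B(z,3r)$ and $V=D\cap B(y,\rho)$. Stop at time $s$ or on leaving $V\cap\{\delta>1/n\}$, and let $n\to\infty$. This gives $h(y)\le\mathbb E_yh(X_{s\wedge\tau_V})$. Therefore
$$\begin{aligned}
h(y)\le{}&\mathbb E_y[h(X_s);s<\tau_V]+\mathbb P_y(\sigma_\rho\le s\wedge\tau)\sup_{B(y,2\rho)}h\\
&+CI_s(y)\int_{|w-y|\ge2\rho}h(w)j(w-y)\,dw.
\end{aligned}\tag{21}$$

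Take $\rho=\rho(y)=(3r-|y-z|)/4$ and $s=\varepsilon\rho^2$, and let $\varepsilon,\theta\in(0,1)$. The first term is at most $s^{-d/2}\int_Vh$. Split this integral at $\delta=\theta\rho$, using Lemma 2(b) on the strip and (7) elsewhere. Bound the second term by Proposition 6. The third is at most $C(r/\rho)^d\nu$, by the scaling of $\phi$. We obtain
$$h(y)\le C\big(\theta\varepsilon^{-d/2}+\varepsilon^{\alpha_1/2}\big)\sup_{B(y,2\rho)}h+C_{\varepsilon,\theta}\,(r/\rho)^{d+\beta}\mu.$$

On $B(y,2\rho)$ we have $\rho(\cdot)\ge\rho(y)/2$. Choose $\varepsilon$ small, and then $\theta$ small. The finite number $\Theta=\sup_{B(z,3r)}(\rho/r)^{d+\beta}h$ then satisfies $\Theta\le\frac12\Theta+C\mu$. Thus $h\lesssim\mu$ on $B(z,2r)$.

Now apply (21) with $y=x$, $\rho=r/2$ and $s=t$. By Proposition 6, it gives $h(x)\lesssim\mu S_t(x)+\nu I_t(x)/t$. This proves (20).

**(e)⇒(b).** The functions $h_k(x)=\mathbb P_x(X_{\tau_U}\notin B(z,kMr))$, $k=1,2$, are harmonic in $U$. With $R=Mr-|x-z|$,
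$$h_2(x)\le h_1(x)\le S_t(x)+\mathbb P_x(\sigma_R\le t\wedge\tau).$$
By Proposition 6, $h_1\lesssim S_t$ on $B(z,r)$, and $h_1/S_t$ is bounded on $D\cap B(z,r')$ for each $r'<Mr$.

Also $S_t\to0$ at $\partial D$. Indeed, by isotropy and Blumenthal's zero–one law, a path started at a boundary point enters an open exterior cone immediately. All sufficiently small translates of that path enter the cone before time $t$. So both $h_k$ vanish continuously on $B(z,Mr)\setminus D$.

Let $y=z+\frac r2e_z$. The $\kappa r/4$-neighbourhood of the segment $[y,z+2Mre_z]$ meets $B(z,Mr)$ only inside $D$. Lemma 3 in this neighbourhood gives $h_1(y)\gtrsim1$. The Lévy system formula gives $h_2(x)\asymp\mathbb E_x\tau_U/\phi(r)$ on $U$. By (e) and (19),
$$I_t(x)\asymp\mathbb E_x\tau_U\lesssim S_t(x)\,\mathbb E_y\tau_U\lesssim tS_t(x),\qquad x\in D\cap B(z,r).$$
This is (b). ∎

**Remark 10** (the ratio $M$). Let $D=\{x\in\mathbb R^2:x_2>-\Lambda|x_1|\}$ with $\Lambda$ large. Its complement is convex. Comparison with a half-plane, Lévy's maximal inequality and (3) give
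$$S_t(x)\ge\mathbb P_0\big(|X_t^{(1)}|<\delta(x)\big)\gtrsim1\wedge\delta(x)/\sqrt t .$$
So (c), and hence (a), holds.

Take $z\in\partial D$ with $|z|=8r$. Then $U'=D\cap B(z,4r)$ has two components at distance $\gtrsim r$ from each other. Each contains points of $B(z,r)$ with $\delta\gtrsim r$. Let $y$ be as in (d), and let $x$ be such a point in the other component. Integrating (4) and (5) in time, with $U'$ in place of $D$, gives
$$G_{U'}(x,y)\lesssim j(r)\,\mathbb E_x\tau_{U'}\,\mathbb E_y\tau_{U'}\lesssim r^2/\phi(r)\to0\qquad(r\to0).$$
But $\mathbb E_x\tau_{U'}\asymp r^2$. So (d) fails with $M=4$. The same construction works for any fixed $M$ once $\Lambda$ is large enough.
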